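\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm-other}{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}

\begin{document}

\title{Left-orderable solvable groups with few subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ and every $d\geq 3$ we construct continuum many $2$-generated left-orderable solvable groups of derived length $d$ that map onto $C_p\wr\Z$, and whose finitely generated torsion-free subquotients of derived length less than $d$ are virtually abelian. Any finitely generated torsion-free subquotient common to two of them is virtually abelian as well. Thus infinite rank cannot be detected among torsion-free solvable groups by torsion-free subquotients of bounded derived length, nor by any countable list of torsion-free subquotients. The groups have faithful actions of linear growth. This answers a question and disproves a conjecture of Le Boudec and Matte Bon.
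\end{abstract}

\section{Introduction}

A group has \textbf{finite rank} if the number of elements needed to generate its finitely generated (fg) subgroups is bounded. This property passes to \textbf{subquotients}, that is, to quotients of subgroups. For fg solvable groups, P. Kropholler showed that a countable list of metabelian groups accounts for all its failures.

\begin{thm-other}[\cite{Kro84}]
Every fg solvable group of infinite rank has one of the groups $C_p\wr\Z$, $p$ prime, as a subquotient.
\end{thm-other}

Le Boudec and Matte Bon \cite{LBMB} proved that the obvious torsion-free analogue is false. They found a fg torsion-free $3$-step solvable group of infinite rank whose fg torsion-free metabelian subquotients are all virtually abelian. Their group maps onto $C_2\wr\Z$, and they asked whether $2$ can be replaced by any prime.

Their example leaves room for other torsion-free analogues. One could allow subquotients of derived length $3$, or of any fixed derived length. One could allow an arbitrary countable list of torsion-free groups. One could also replace torsion-freeness by a stronger assumption, such as left-orderability. Our main result excludes all of these. In its statement, an action on a set $\Omega$ of a group with finite symmetric generating set $\Sigma\ni 1$ has \textbf{linear growth} if $\sup_{z\in\Omega}|\Sigma^r z|=O(r)$.

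\begin{thm}\label{thm-main}
Let $p$ be a prime and $d\geq 3$. The groups $G_\xi$, $\xi\in(0,1)$, defined in \S\ref{s-groups} are $2$-generated and solvable of derived length $d$, and they satisfy the following:
\begin{enumerate}
\item\label{i-res} $G_\xi$ is residually poly-$\Z$; in particular it is torsion-free and left-orderable;
\item\label{i-lamp} $G_\xi$ maps onto $C_p\wr\Z$, and has a free abelian normal subgroup of infinite rank;
\item\label{i-length} every fg torsion-free subquotient of $G_\xi$ of derived length less than $d$ is virtually abelian;
\item\label{i-common} for $\xi\neq\eta$, every fg torsion-free group that is a subquotient of both $G_\xi$ and $G_\eta$ is virtually abelian;
\item\label{i-growth} $G_\xi$ has a faithful action of linear growth.
\end{enumerate}
\end{thm}

The case $p=2$, $d=3$ contains the main theorem of \cite{LBMB}. The bound on the derived length in (\ref{i-length}) is optimal, since $G_\xi$ is a subquotient of itself. By (\ref{i-common}), a fg torsion-free group that is not virtually abelian occurs as a subquotient of at most one $G_\xi$. This gives:

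\begin{cor}
Let $\mathcal F$ be a family of fewer than $2^{\aleph_0}$ fg torsion-free groups, none of them virtually abelian. There is a fg left-orderable $3$-step solvable group of infinite rank that has no member of $\mathcal F$ as a subquotient.
\end{cor}

In \cite{LBMB-growth} it is proved that every faithful action of a fg torsion-free metabelian group that is not virtually abelian has at least quadratic growth. Conjecture 1 there asserts the same for all fg virtually torsion-free solvable groups that are not virtually abelian. Item (\ref{i-growth}) yields:

\begin{cor}
This conjecture fails in every derived length $d\geq3$, even for left-orderable groups.
\end{cor}

For $d=3$ a suitable member of the family of \cite{LBMB} is already a counterexample, which does not seem to have been noticed; see Remark \ref{rmk-old}.

Solvable groups of infinite torsion-free rank with no fg metabelian subquotient of infinite torsion-free rank were first constructed by P. Kropholler \cite{Kro85}, and their structure was analysed by Jacoboni and Kropholler \cite{JK}. The groups $G_\xi$ extend this phenomenon to every derived length: all their fg subquotients of derived length less than $d$, torsion-free or not, have finite torsion-free rank (Remark \ref{rmk-torsion}).

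If only metabelian subquotients are to be controlled, the question of \cite{LBMB} has a much more general answer. A subgroup is \textbf{FC-central} if each of its elements has finitely many conjugates in the ambient group.

\begin{thm}\label{thm-cover}
Let $W$ be a fg residually finite solvable group with a locally finite normal subgroup $T$ such that $W/T\simeq\Z$. Then $W$ is the quotient of a fg residually poly-$\Z$ solvable group $G$ by an FC-central free abelian normal subgroup, and every fg torsion-free metabelian subquotient of $G$ is virtually abelian.

In particular, for every finite solvable group $E$, some fg torsion-free solvable group with this last property maps onto $E\wr\Z$.
\end{thm}

\textbf{On the construction}. Like the group of \cite{LBMB}, and like the earlier groups of Kropholler \cite{Kro85}, Brieussel \cite{Bri} and Brieussel--Zheng \cite{BZ}, the group $G_\xi$ sits diagonally in a product of virtually abelian groups that approximate a lamplighter group. In \cite{LBMB} the factors are built from the infinite dihedral group, and torsion is excluded by using one factor for each possible width of a lamp configuration. We use instead a geometric sequence of scales, each dividing the next. The factors are chosen so that the kernel of one of them has poly-$\Z$ image in the next one. This is the mechanism behind the RFRS towers of Agol \cite{Agol}; in fact the groups of both theorems are RFRS, by \cite[Theorem 6.3]{OS}. To control the derived length of subquotients, we delete from a relation module the vectors fixed by a term of the derived series. The main point is that the poly-$\Z$ property survives this deletion (Proposition \ref{prop-flat}). Finally, the parameter $\xi$ is recovered from a subquotient through the prime factorisation of the scales.

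\section{Proofs}

\subsection{Virtually abelian subquotients}

The following is a variant of \cite[Lemma 2.1]{LBMB}.

\begin{lem}\label{lem-va}
Let $Q$ be a group with no non-trivial locally finite normal subgroup. Suppose that $M\leq T$ are normal subgroups of $Q$ such that $M$ is abelian, $T/M$ is locally finite and $Q/T$ is cyclic. If the centralizer $C$ of $M$ has finite index in $Q$, then $Q$ is virtually abelian.
\end{lem}

\begin{proof}
Put $T_0=T\cap C$, a normal subgroup of $Q$. It is locally finite modulo its center, so $T_0'$ is locally finite by Schur's theorem \cite[10.1.4]{Rob}. Hence $T_0$ is abelian. Its torsion subgroup is normal in $Q$, hence trivial. Let $x\in T_0$ and $y\in C$, and take $k\geq1$ with $x^k\in M$. Then $(yxy^{-1})^k=x^k$, and so $yxy^{-1}=x$. Thus $T_0$ is central in $C$. Since $C/T_0$ is cyclic, $C$ is abelian.
\end{proof}

\subsection{Notation}

We write $C_k=\Z/k\Z$ and $[x,y]=xyx^{-1}y^{-1}$, and $X=X^{(0)}\geq X'=X^{(1)}\geq\cdots$ is the derived series of a group $X$. A group is poly-$\Z$ if it has a finite subnormal series with fg free abelian factors. This class is closed under subgroups and extensions.

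Fix $p$ and $d$ as in Theorem \ref{thm-main}, and set
\[m=d-2,\qquad b=2^m,\qquad c=6b.\]
Let $\Phi_0(X)=X$ and $\Phi_{i+1}(X)=\Phi_i(X)'\,\Phi_i(X)^p$. Every homomorphism $X\to Y$ sends $\Phi_i(X)$ into $\Phi_i(Y)$. Let $F_r$ be the free product of $r$ groups $\langle a_i\rangle$ of order $p$, indexed by $i\in C_r$, and let $P_r=F_r/\Phi_m(F_r)$. This is a finite $p$-group of exponent dividing $p^m$. Its Frattini quotient is $C_p^{\,r}$, with basis the images $\bar a_i$ of the $a_i$. The subgroup $P_r^{(m-1)}$ is elementary abelian, as it lies in $\Phi_{m-1}(P_r)$.

If $r\geq m$ then $P_r^{(m-1)}\neq1$. Indeed $P_r$ then maps onto the iterated wreath product of $m$ copies of $C_p$, which is generated by $m$ elements of order $p$, has trivial $\Phi_m$, and has derived length $m$ \cite[III.15.3]{Hup}.

\subsection{The lamp group}

Let $F=F_c$, $S=\Phi_m(F)$ and $P=F/S$. Reduction of indices modulo $b$ defines an epimorphism $F\to F_b$, and we let $R$ be the kernel of the composition $F\to F_b\to P_b$. Then $S\leq R$, and $F^{(m-1)}$ is not contained in $R$. The kernel of $F\to P_b\to C_p^{\,b}$ is a normal subgroup meeting each $\langle a_i\rangle$ trivially. By the Kurosh subgroup theorem it is free, and hence so is its subgroup $F'R$.

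Let $X$ be a normal subgroup of $F$ with $S\leq X\leq R$. It is free of finite rank. We set
\[X^\flat=\{g\in X : [g,F^{(m-1)}]\subseteq X'\},\]
so that $X^\flat/X'$ is the group of $F^{(m-1)}$-invariant elements of $X/X'$. The subgroup $X^\flat$ is normal in $F$. An element of $X/X'$ with an invariant non-zero multiple is itself invariant, so $X/X^\flat$ is fg free abelian.

\begin{defin}
We set $\Gamma=F/S^\flat$ and $\Lambda=S/S^\flat$, and we keep the notation $a_i$ for the generators of $\Gamma$.
\end{defin}

So $\Lambda$ is fg free abelian, $\Gamma/\Lambda=P$, and $\Gamma$ has derived length at most $m+1$. By Maschke's theorem,
\begin{equation}\label{e-nofix}
P^{(m-1)}\text{ fixes no non-zero vector of }\Lambda\otimes\Q .
\end{equation}

\begin{prop}\label{prop-flat}
The subgroup $R/S^\flat$ of $\Gamma$ is poly-$\Z$.
\end{prop}

\begin{proof}
Since $P$ is a finite $p$-group, there are normal subgroups $R=X_0>X_1>\dots>X_r=S$ of $F$ such that $X_i/X_{i+1}$ has order $p$ and is central in $F/X_{i+1}$. We claim that $X_i^\flat\leq X_{i+1}$ for $i<r$. Let $g\in X_i^\flat$.

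Suppose that $m=1$, so that the class of $g$ in $X_i/X_i'$ is $F$-invariant. The transfer $F/F'\to X_i/X_i'$ sends $g$ to $[F:X_i]$ times this class. But the transfer is zero, since its domain is finite and its target is torsion-free. Hence $g\in X_i'\leq X_{i+1}$.

Suppose that $m\geq2$, and let $\tilde X=F^{(m-1)}X_i$. This group is contained in $F'R$, so it is free. The index $[\tilde X:X_i]$ is a non-trivial power of $p$. The group $\tilde X/X_{i+1}$ is generated by a central subgroup of order $p$ and a quotient of $P^{(m-1)}$, so it is elementary abelian. View $\tilde X$ as the fundamental group of a bouquet of circles, and $X_i$ as that of a regular cover. The class of $g$ in $X_i/X_i'$ is a $1$-cycle in the cover that is invariant under the deck group $\tilde X/X_i$. It therefore has the same coefficient on all the $[\tilde X:X_i]$ edges above a given circle. So the image of $g$ in $\tilde X/\tilde X'$ is divisible by $p$, and $g\in\Phi_1(\tilde X)\leq X_{i+1}$. The claim is proved.

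It is clear from the definition that $X_{i+1}^\flat\leq X_i^\flat$. In the series
\[R\geq X_0^\flat\geq X_1^\flat\geq\dots\geq X_r^\flat=S^\flat,\]
the first factor is fg free abelian. By the claim $X_i^\flat/X_{i+1}^\flat$ is a subgroup of $X_{i+1}/X_{i+1}^\flat$, so the other factors are fg free abelian too.
\end{proof}

\subsection{The groups}\label{s-groups}

Fix $\xi\in(0,1)$, and for $n\geq1$ let
\[k_n=k_n(\xi)=2^{\lfloor\xi n\rfloor}\,3^{\,n-\lfloor\xi n\rfloor}.\]
Note that $k_{n+1}/k_n\in\{2,3\}$, and that both exponents tend to infinity.

Let $\FF$ be the free group on $s,t$, and let $\deg\colon\FF\to\Z$ be the exponent sum in $t$. Its kernel $\NN$ is free on the elements $s_j=t^jst^{-j}$, $j\in\Z$.

For $n\geq1$ let $H_n=\Gamma\wr C_{ck_n}$. We view its base group as the group of functions $C_{ck_n}\to\Gamma$, and set $B_n=\Lambda^{ck_n}$. Define $\pi_n\colon\FF\to H_n$ as follows:
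\begin{itemize}
\item $\pi_n(t)$ is the generator $1$ of $C_{ck_n}$, which conjugates a function $\sigma$ to $x\mapsto\sigma(x-1)$;
\item $\pi_n(s)$ is the function $\sigma_n$ given by $\sigma_n(ik_n)=a_i$ for $i\in C_c$, and $\sigma_n(x)=1$ if $x$ is not a multiple of $k_n$.
\end{itemize}
We need one more factor. Let $R_0=\pi_1^{-1}(B_1)$, $H_0=\FF/R_0'$ and $B_0=R_0/R_0'$, and let $\pi_0\colon\FF\to H_0$ be the quotient map. The group $\FF/R_0$ embeds in $P\wr C_{ck_1}$. So for every $n\geq0$, the group $H_n$ has derived length at most $m+2=d$, and $B_n$ is a fg free abelian normal subgroup of finite index.

\begin{defin}
The group $G=G_\xi$ is the image of $\FF$ in $\prod_{n\geq0}H_n$ under $(\pi_n)_{n\geq 0}$.
\end{defin}

We also write $\pi_n$ for the projection $G\to H_n$. Since $\ker\pi_0\leq\FF'$, the map $\deg$ descends to $G$. We denote its kernel in $G$ by $N$, and we set $B=\bigoplus_{n\geq0}B_n$.

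The \textbf{configuration} of $w\in\NN$ is the finitely supported function $f_w\colon\Z\to C_p$ such that $f_w(j)$ is the exponent sum of $s_j$ in $w$, modulo $p$. Conjugating $w$ by $h\in\FF$ translates $f_w$ by $\deg h$. For $n\geq1$ we have $\pi_n(s_j)(x)=\sigma_n(x-j)$, which has two consequences. First, the image of $\pi_n(w)(x)$ in the Frattini quotient of $P$ is
\begin{equation}\label{e-frattini}
\sum_{i\in C_c}\Big(\sum_{j\equiv x-ik_n\ (\mathrm{mod}\ ck_n)}f_w(j)\Big)\,\bar a_i .
\end{equation}
Second, if $w$ is a word in the $s_j$ with $|j|\leq D$, and if $k_n>2D$, then
\begin{equation}\label{e-short}
\pi_n(w)(x)=\begin{cases}a_i^{f_w(j)}&\text{if }x\equiv j+ik_n \pmod{ck_n}\text{ with }|j|\leq D,\\ 1&\text{if there is no such }j.\end{cases}
\end{equation}

\begin{prop}\label{prop-lamp}
The group $G$ maps onto $C_p\wr\Z$. Moreover $G\cap B\leq N$, and $N/(G\cap B)$ is locally finite.
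\end{prop}

\begin{proof}
The kernel of the standard epimorphism $\FF\to C_p\wr\Z$ consists of the $w\in\NN$ with $f_w=0$. By \eqref{e-short}, these are exactly the elements of $\FF$ such that $\pi_n(w)=1$ for all large $n$. So the epimorphism descends to $G$, with kernel $A=G\cap\bigoplus_n H_n$. We have $G\cap B\leq A\leq N$. The group $N/A$ is elementary abelian, and $A/(G\cap B)$ embeds in the direct sum of the finite groups $H_n/B_n$.
\end{proof}

In particular the configuration $f_u$ is well defined for $u\in N$.

\subsection{Torsion-freeness}

\begin{lem}\label{lem-tower}
Let $w\in\NN$ and $n\geq1$. If $\pi_n(w)=1$, then all the coordinates of $\pi_{n+1}(w)$ lie in $R/S^\flat$.
\end{lem}

\begin{proof}
For $x\in\Z$ and $k,r\geq1$, let $\rho_x^{k,r}\colon\NN\to F_r$ be the homomorphism that sends $s_j$ to $a_{(x-j)/k}$ if $k$ divides $x-j$, and to $1$ otherwise. Then $\pi_n(w)(x)$ is the image in $\Gamma$ of $\rho_x^{k_n,c}(w)$. So our assumption gives $\rho_x^{k_n,c}(w)\in S=\Phi_m(F_c)$ for all $x$.

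Let $q=k_{n+1}/k_n$. Since $qb$ divides $c$, there is a homomorphism $\lambda\colon F_c\to F_b$ that sends $a_{qi}$ to $a_i$ and kills the generators whose index is not a multiple of $q$. We have $\lambda\circ\rho_x^{k_n,c}=\rho_x^{k_{n+1},b}$, and hence $\rho_x^{k_{n+1},b}(w)\in\Phi_m(F_b)$. This element is also the image of $\rho_x^{k_{n+1},c}(w)$ under reduction of indices modulo $b$. Therefore $\rho_x^{k_{n+1},c}(w)\in R$.
\end{proof}

\begin{prop}\label{prop-res}
For every $n\geq 0$, the image $G^{[n]}$ of $G$ in $H_0\times\dots\times H_n$ is poly-$\Z$.
\end{prop}

\begin{proof}
For $G^{[0]}=H_0$ the argument is well known. The groups $D_i=\FF^{(i)}R_0$ are free of finite rank, and $D_i'\leq D_{i+1}$. So $\FF\geq D_0'\geq\dots\geq D_{m+1}'=R_0'$ is a series with fg free abelian factors.

Since $B_1$ is abelian, $\pi_1$ factors through $\pi_0$, and $G^{[1]}\simeq G^{[0]}$. Let $n\geq1$. An element of $\FF$ that is trivial in $G^{[n]}$ lies in $\NN$ and in $\ker\pi_n$. By Lemma \ref{lem-tower}, the kernel of $G^{[n+1]}\to G^{[n]}$ embeds in $(R/S^\flat)^{ck_{n+1}}$. This group is poly-$\Z$ by Proposition \ref{prop-flat}, and we conclude by induction.
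\end{proof}

\subsection{Subquotients}

Let $L$ be a fg subgroup of $G$, and let $Y_n$ be the subspace of $B_n\otimes\Q$ spanned by $\pi_n(L\cap B)$. It is a $\Q L$-module, on which $L$ acts through a finite group. When a group acts on a vector space $U$ through a finite group, we denote by $e(U)$ the exponent of its image in $\mathrm{GL}(U)$.

\begin{lem}\label{lem-key}
There is a constant $\kappa$, depending on $L$, such that for all large $n$ and every non-zero submodule $U$ of $Y_n$:
\begin{enumerate}
\item\label{k-length} $L^{(m)}$ acts non-trivially on $U$;
\item\label{k-exp} $cp^mk_n/e(U)$ is an integer between $1$ and $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
If $L\leq N$, then $L\cap B$ has finite index in $L$ by Proposition \ref{prop-lamp}. So it is fg, $Y_n=0$ for large $n$, and there is nothing to prove.

Assume now that $\deg(L)=\ell\Z$ with $\ell\geq1$. Write $L=\langle h,u_1,\dots,u_r\rangle$, where $\deg h=\ell$ and $u_\nu\in N$. Then $L\cap N$ is generated by the conjugates of the $u_\nu$ under powers of $h$. Choose $D$ such that each $u_\nu$ is a word in the $s_j$ with $|j|\leq D$. Let $\ell_0$ be the largest divisor of $\ell$ of the form $2^\alpha3^\beta$. We take $n$ so large that
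\[\ell_0\text{ divides }k_n,\qquad k_n>4D,\qquad k_n\geq2\ell .\]
The only prime divisors of $ck_n$ are $2$ and $3$, so $\gcd(\ell,ck_n)=\ell_0$.

Call $x\in C_{ck_n}$ \emph{active} if $f_{u_\nu}(j)\neq0$ for some $\nu$ and some $j\equiv x\pmod{\ell_0}$. By \eqref{e-short}, each $\pi_n(u_\nu)$ is trivial at the coordinates that are not active. The set of these coordinates is invariant under translation by $\ell$, so all of $\pi_n(L\cap N)$ is trivial there. Hence the vectors of $Y_n$ are supported on active coordinates.

\smallskip
\emph{Claim. Let $h_1\in L$ satisfy $\deg h_1\equiv y\pmod{ck_n}$, where $0<y\leq k_n/2$. Let $J$ be the normal closure in $L$ of the elements $[h_1,u_\nu]$. Then $J^{(m-1)}$ fixes no non-zero vector of $Y_n$.}
\smallskip

Let $x$ be active, and choose $\nu$ such that the support of $f=f_{u_\nu}$ meets $x+\ell_0\Z$. Let $j$ be the least element of this intersection, and put $\tilde f(z)=f(z-y)-f(z)$. Since $\ell_0$ divides $y$, we have $\tilde f(j)=-f(j)\neq0$. The support of $\tilde f$ lies in $[-D,D+y]$ and $2D+y<k_n$, so no other point of it is congruent to $j$ modulo $k_n$.

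Let $i\in C_c$. Since $\ell_0$ divides $x-ik_n-j$, there is $\mu\in\Z$ with $j+\mu\ell\equiv x-ik_n\pmod{ck_n}$. Consider $v=h^\mu[h_1,u_\nu]h^{-\mu}\in J$. The functions $f_v$ and $z\mapsto\tilde f(z-\mu\ell)$ have the same sum over every residue class modulo $ck_n$. So by \eqref{e-frattini}, the image of $\pi_n(v)(x)$ in the Frattini quotient of $P$ is $\tilde f(j)\,\bar a_i$. As $i$ is arbitrary, the homomorphism $J\to P$ given by the coordinate $x$ is surjective. Therefore $J^{(m-1)}$ acts on the coordinate $x$ of $B_n\otimes\Q$ as $P^{(m-1)}$. This holds for every active $x$, and the claim follows from \eqref{e-nofix}.

\smallskip
To prove (\ref{k-length}), apply the claim with $h_1=h$ and $y=\ell$. We have $J\leq L'$, and so $J^{(m-1)}\leq L^{(m)}$.

To prove (\ref{k-exp}), note first that $L$ acts on $U$ through $P\wr C_{ck_n}$, so $e(U)$ divides $cp^mk_n$. Let $y=\gcd(e(U)\ell,ck_n)$. Some power $h_1$ of $h^{e(U)}$ has degree congruent to $y$ modulo $ck_n$. It acts trivially on $U$, and hence so does the normal closure of the $[h_1,u_\nu]$. The claim forces $y>k_n/2$. Thus $e(U)>k_n/(2\ell)$, and $\kappa=2\ell cp^m$ works.
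\end{proof}

Now let $Q$ be a fg subquotient of $G$, written as a quotient of a fg subgroup $L$. Let $M$ and $T$ be the images of $L\cap B$ and $L\cap N$ in $Q$. By Proposition \ref{prop-lamp}, $T/M$ is locally finite and $Q/T$ is cyclic. The module $V=M\otimes\Q$ is a quotient of $(L\cap B)\otimes\Q$, which is a submodule of $\bigoplus_nY_n$. By Maschke's theorem $\bigoplus_n Y_n$ is semisimple, so $V$ is isomorphic to a submodule of it. We record two consequences:
\begin{itemize}
\item[(a)] $V$ is semisimple, and each of its simple submodules embeds in some $Y_n$;
\item[(b)] an infinite-dimensional submodule of $V$ contains, for arbitrarily large $n$, a simple submodule that embeds in $Y_n$.
\end{itemize}

\begin{prop}\label{prop-length}
Suppose that $Q$ has no non-trivial locally finite normal subgroup, and is not virtually abelian. Then $V$ is infinite-dimensional, and $Q$ has derived length $d$.
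\end{prop}

\begin{proof}
The torsion subgroup of $M$ is normal in $Q$, hence trivial, so $M$ embeds in $V$. If $V$ were finite-dimensional, then $Q$ would act on it through a finite group by (a), and Lemma \ref{lem-va} would show that $Q$ is virtually abelian. So $V$ is infinite-dimensional.

By (b) and Lemma \ref{lem-key}, some $g\in Q^{(m)}$ acts non-trivially on a simple submodule $U$ of $V$. It acts there with finite order, so $(g-1)^2U\neq0$. Hence there is $z\in M$ with $[g,[g,z]]\neq1$. Since $[g,z]\in Q^{(m)}$, we get $Q^{(m+1)}\neq1$. Thus $Q$ has derived length $m+2=d$.
\end{proof}

\begin{prop}\label{prop-common}
Let $Q$ be as in Proposition \ref{prop-length}. If $Q$ is a subquotient of both $G_\xi$ and $G_\eta$, then $\xi=\eta$.
\end{prop}

\begin{proof}
Let $M^\xi,Y_n^\xi$ and $M^\eta,Y_n^\eta$ be the objects attached to the two realisations of $Q$. The abelian group $M^\xi/(M^\xi\cap M^\eta)$ embeds in $Q/M^\eta$, which is (locally finite)-by-cyclic, so its torsion-free rank is at most $1$. By Proposition \ref{prop-length}, the $\Q Q$-module $V_0=(M^\xi\cap M^\eta)\otimes\Q$ is infinite-dimensional. It is a submodule of both $M^\xi\otimes\Q$ and $M^\eta\otimes\Q$.

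By (b), there are simple submodules $U_i$ of $V_0$ that embed in $Y^\xi_{n_i}$, where $n_i\to\infty$. Lemma \ref{lem-key} gives $e(U_i)\to\infty$. By (a), each $U_i$ also embeds in some $Y^\eta_{n_i'}$. We must have $n_i'\to\infty$, because the action on each $Y_n^\eta$ has finite image. The number $e(U_i)$ depends only on the action of $Q$ on $U_i$. So Lemma \ref{lem-key}, applied to both groups, shows that the ratio $k_{n_i}(\xi)/k_{n_i'}(\eta)$ takes finitely many values. Taking $2$-adic and $3$-adic valuations, we find that $\lfloor\xi n_i\rfloor-\lfloor\eta n_i'\rfloor$ and $n_i-n_i'$ are bounded. Hence $\xi=\eta$.
\end{proof}

\subsection{An action of linear growth}

We use the fact that a fg virtually abelian group has a faithful action of linear growth \cite{LBMB-growth}. (If $\Z^r$ is a normal subgroup of finite index, one can take the disjoint union of the coset spaces of its $r$ coordinate hyperplanes.)

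\begin{prop}\label{prop-growth}
The group $G$ has a faithful action of linear growth.
\end{prop}

\begin{proof}
Let $\Omega_0$ be a faithful $H_0$-set and $\Omega$ a faithful $\Gamma$-set, both of linear growth. Put $\Sigma=\bigcup_i\langle a_i\rangle$, and choose $C$ such that $|\Sigma^jz|\leq Cj$ for all $z\in\Omega$ and $j\geq1$. For $n\geq1$ the wreath product $H_n$ acts faithfully on $\Omega_n=\Omega\times C_{ck_n}$, and the generators of $G$ act by
\[t(z,x)=(z,x+1),\qquad s(z,x)=(\sigma_n(x)z,x).\]
So $G$ acts faithfully on $\bigsqcup_{n\geq0}\Omega_n$.

Apply a word of length at most $r$ in $s^{\pm1},t^{\pm1}$ to a point $(z,x)\in\Omega_n$, where $n\geq 1$. The second coordinate of the result has at most $\min(2r+1,ck_n)$ possible values. The first coordinate changes only while the second is some $ik_n$, and it is then moved by $\langle a_i\rangle$. It takes at least $k_n$ steps to pass from one such position to another. So the first coordinate of the result lies in $\Sigma^jz$, where $j=\lfloor r/k_n\rfloor+1$. The ball of radius $r$ around $(z,x)$ therefore has at most
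\[C\min(2r+1,ck_n)\,(r/k_n+1)\leq C(cr+2r+1)\]
elements, and this bound does not depend on $n$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-res} shows that $G$ is residually poly-$\Z$. Poly-$\Z$ groups are left-orderable, and so are subgroups of their Cartesian products. This gives (\ref{i-res}). By Proposition \ref{prop-lamp} the group $G$ maps onto $C_p\wr\Z$, so it is not virtually abelian. Proposition \ref{prop-length}, applied to $Q=L=G$, shows that $G$ has derived length $d$ and that the free abelian normal subgroup $G\cap B$ has infinite rank. This gives (\ref{i-lamp}). Items (\ref{i-length}), (\ref{i-common}) and (\ref{i-growth}) follow from Propositions \ref{prop-length}, \ref{prop-common} and \ref{prop-growth} respectively.
\end{proof}

\begin{remark}\label{rmk-torsion}
Propositions \ref{prop-length} and \ref{prop-common} apply to the quotient of any fg subquotient by its largest locally finite normal subgroup. Hence a fg subquotient of $G_\xi$ that has derived length less than $d$, or that is also a subquotient of $G_\eta$ for some $\eta\neq\xi$, is (locally finite)-by-(virtually abelian).
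\end{remark}

\begin{remark}
In Theorem \ref{thm-main} one cannot replace ``virtually abelian'' by ``abelian'', nor ``left-orderable'' by ``bi-orderable''. Indeed a non-abelian solvable group contains a non-abelian $2$-generated metabelian subgroup, and a virtually abelian bi-orderable group is abelian.
\end{remark}

\begin{remark}\label{rmk-old}
In the notation of \cite{LBMB}, take $d_n=n+1$ and $k_n=2n+2$. The resulting group is torsion-free by the results of that paper. It acts faithfully on the disjoint union of $\Z$ and the sets $\Z\times C_{2n+2}$, where the infinite dihedral group acts on $\Z$ in the usual way. The two non-trivial coordinates of the generator $s$ are at distance $n$ in $C_{2n+2}$. The count in Proposition \ref{prop-growth} bounds the balls of radius $r$ by a constant times $\min(2r+1,2n+2)(r/n+1)$, so this action has linear growth too.
\end{remark}

\subsection{Other quotients}

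The next proof uses the approximation of $W$ by HNN extensions that goes back to Bieri and Strebel \cite{BS}.

\begin{proof}[Proof of Theorem \ref{thm-cover}]
Write $W=\langle T_0,t\rangle$, where $T_0\leq T$ is a finite subgroup and $t$ generates $W/T$. For $j\geq1$ let $T_j$ be the finite group generated by the $t^iT_0t^{-i}$ with $0\leq i\leq j$. Let $W_j$ be the HNN extension of $T_j$ whose stable letter $t$ conjugates $T_{j-1}$ to $tT_{j-1}t^{-1}$ as it does in $W$. Let $W_0$ be the free group on the set $T_0\cup\{t\}$. We have epimorphisms $W_0\to W_j\to W$. If $w\in W_0$ is trivial in $W$, then it is trivial in $W_j$ for all large $j$. Indeed its exponent sum in $t$ is zero, so for large $j$ its image in $W_j$ is conjugate into $T_j$, and $T_j$ injects into $W$.

Since $W$ is residually finite and solvable, it has normal subgroups $W=K_0\geq K_1\geq\cdots$ of finite index, with trivial intersection and with $K_n/K_{n+1}$ abelian. Let $j(n)$ be the largest $j\in\{1,\dots,n\}$ such that $K_n\cap T_j=1$, and let $j(n)=0$ if there is none. Then $j(n)\to\infty$. The preimage $R_n$ of $K_n$ in $W_{j(n)}$ is free of finite rank: for $j(n)\geq 1$ it has finite index and acts freely on the Bass--Serre tree. Put $E_n=W_{j(n)}/R_n'$, and let $G$ be the image of $W_0$ in $\prod_{n\geq0}E_n$.

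Suppose that $w\in W_0$ is trivial in $E_n$. Then its image in $W$ lies in $K_n'\leq K_{n+1}$. So its image in $E_{n+1}$ lies in the fg free abelian group $R_{n+1}/R_{n+1}'$. Since $E_0=W_0/W_0'$, induction shows that the image of $G$ in $E_0\times\dots\times E_n$ is poly-$\Z$ for all $n$. The same observation shows that $W_0\to W$ factors through $G$, because $\bigcap_nK_n=1$.

An element of the kernel $A$ of $G\to W$ has its $n$-th coordinate in $R_n/R_n'$, and this coordinate is trivial for large $n$. Thus $A\leq\bigoplus_nR_n/R_n'$. So $A$ is free abelian and FC-central, and $G$ is solvable.

Let $Q$ be a fg torsion-free metabelian quotient of a subgroup $L\leq G$, and let $M$ be the image of $L\cap A$ in $Q$. Then $Q/M$ is (locally finite)-by-cyclic. We now argue as in \cite{LBMB}. Every normal subgroup of a fg metabelian group is the normal closure of a finite set \cite{Hall}. Since $M$ is FC-central, it follows that $M$ is fg and that its centralizer has finite index. By Lemma \ref{lem-va}, $Q$ is virtually abelian.

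Finally let $E$ be a finite solvable group. In $\Z\times\prod_{k\geq1}E\wr C_k$, consider the diagonal copy of $E$ placed at the coordinate $0$ of each wreath product, and the element whose components are the generators $1$ of $\Z$ and of the $C_k$. They generate a residually finite solvable group $W$. The kernel of $W\to\Z$ lies in a Cartesian power of $E$, so it is locally finite. A word that is non-trivial in $E\wr\Z$ is non-trivial in $E\wr C_k$ for large $k$, so $W$ maps onto $E\wr\Z$. The last assertion follows by applying the first one to $W$.
\end{proof}

\subsection{Final comments}

The action in Proposition \ref{prop-growth} has infinitely many orbits. This cannot be avoided, since the conjectured quadratic bound is proved in \cite{LBMB-growth} for faithful actions with finitely many orbits.

We do not know whether residual finiteness can be dropped from Theorem \ref{thm-cover}. We also leave open the conjecture of Pittet and Saloff-Coste discussed in \cite{LBMB}, according to which a fg torsion-free solvable group with return probability $\exp(-n^{1/3})$ has finite rank (see \cite{PSC} for the lower bound in finite rank). Theorem \ref{thm-main} shows that it cannot be proved by reducing to torsion-free subquotients of bounded derived length, or to countably many torsion-free groups.

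\end{document}
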